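\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\title{Weak mixing of the derivative extension on every closed manifold}
\author{Claude}
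\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every closed connected manifold of dimension $m\ge2$ carries a smooth volume-preserving diffeomorphism of zero topological entropy that preserves a measurable Riemannian metric and whose derivative is weakly mixing on a bundle of orthonormal frames. In particular, the derivative is weakly mixing on the projectivized tangent bundle. No circle action is needed, and the structure group can be any closed subgroup of $\SO(m)$. We also treat manifolds with boundary; the orientable exceptions are exactly the spheres with at least three holes. When a circle action is given, the examples are dense in $\mathcal A_\alpha(M)$ for every Liouville number $\alpha$. On tori and spheres of every dimension $m\ge 2$ they can be made real-analytic.
\end{abstract}

\section{Introduction}

If a volume-preserving diffeomorphism leaves a measurable Riemannian metric invariant, its derivative acts isometrically between tangent spaces. This paper studies how much ergodicity that action can have, and on which manifolds. The constructions belong to the approximation by conjugation (AbC) method of Anosov and Katok \cite{AK}.

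The method normally starts from a nontrivial circle action $\{S_t\}$ that preserves a smooth volume $\mu$ on a compact connected manifold $M$. Put
\[
\mathcal A_\alpha(M)=\overline{\{H\circ S_\alpha\circ H^{-1}: H\in\Diff^\infty(M,\mu)\}}^{\,C^\infty}.
\]
Fayad and Saprykina \cite{FS} found weakly mixing maps in $\mathcal A_\alpha(M)$ for every Liouville number $\alpha$. Weakly mixing diffeomorphisms with an invariant measurable metric were first built by Gunesch and Katok \cite{GKa}, and Gunesch and Kunde \cite{GKu} showed that they are dense in these spaces. In their examples the derivative acts trivially on the fibers in suitable measurable coordinates. Kunde \cite{Ku20} then made the action on the projectivized tangent bundle $\mathbb P\mathrm TM$ ergodic. The closest work to ours is that of Banerjee, Khurana and Kunde \cite{BKK}. They obtained weak mixing on $\mathbb P\mathrm TM$ for surfaces with a circle action, within $\mathcal A_\alpha(M)$, and gave a real-analytic example on $\T^2$.

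We remove both the restriction on the dimension and the circle action, and we replace lines by frames. Let $m=\dim M$ and let $K\subset\SO(m)$ be a closed subgroup. A \emph{$K$-structure} $s$ selects measurably a $K$-orbit of frames in almost every tangent space. The volume $\mu$ and the Haar measures on these orbits define a probability measure $\nu_s$ on the frame bundle. We call $f\in\Diff^\infty(M,\mu)$ \emph{$K$-weakly mixing} if it preserves a $K$-structure $s$ and its derivative is weakly mixing with respect to $\nu_s$.

Such a map is weakly mixing and preserves the measurable metric in which the frames of $s$ are orthonormal. For $K=\SO(m)$, the image $\bar\mu$ of $\nu_s$ in $\mathbb P\mathrm TM$ is equivalent to Lebesgue measure. Weak mixing passes to factors, so $(f,\dd f)$ is weakly mixing with respect to $\bar\mu$, which is the property studied in \cite{BKK}. The same holds on the sphere, Grassmann and flag bundles.

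\begin{theorem}\label{thm:A}
Let $M$ be a smooth compact connected manifold of dimension $m\ge2$ with a smooth volume $\mu$. If $M$ is a surface with nonempty boundary, assume that it contains a one-holed torus or admits a nontrivial circle action. Then for every closed subgroup $K\subset\SO(m)$ there is a $K$-weakly mixing $f\in\Diff^\infty(M,\mu)$ of zero topological entropy.
\end{theorem}

Anosov \cite{An} constructed ergodic flows on all compact connected manifolds of dimension at least three, and our treatment of those dimensions is in the spirit of his work. The derivative of a flow preserves the generating vector field, however, so flows cannot give the case $K=\SO(m)$. The hypothesis on surfaces with boundary cannot be dropped, by a result of Le Calvez and Tal \cite{LT}.

\begin{proposition}\label{prop:sharp}
A sphere with at least three holes, or a projective plane with at least two holes, carries no weakly mixing volume-preserving diffeomorphism of zero topological entropy.
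\end{proposition}

These two statements decide the existence question for all compact connected manifolds of dimension at least two, except Klein bottles with holes. When a circle action is given, we obtain density in all dimensions.

\begin{theorem}\label{thm:B}
Let $M$ be a smooth compact connected manifold of dimension $m\ge2$ with a nontrivial circle action preserving a smooth volume $\mu$. For every Liouville number $\alpha$ and every closed subgroup $K\subset\SO(m)$, the $K$-weakly mixing diffeomorphisms of zero topological entropy are dense in $\mathcal A_\alpha(M)$.
\end{theorem}

In the analytic category, the obstacle is that conjugation shrinks the domain of holomorphy. On tori, Kunde \cite{Ku17} obtained weak mixing together with an invariant measurable metric. On odd-dimensional spheres, Fayad and Katok \cite{FK} obtained unique ergodicity and Farr\'e \cite{Fa} obtained weak mixing. Berger \cite{Be1,Be2} treated the annulus, the disc and the $2$-sphere, introducing for this purpose small deformations of the complex structure; see also Delaporte \cite{De}. We carry Berger's deformation idea over to higher dimensions.

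\begin{theorem}\label{thm:C}
Let $m\ge2$ and let $K\subset\SO(m)$ be a closed subgroup. There is a real-analytic volume-preserving $K$-weakly mixing diffeomorphism of zero topological entropy on each of the following manifolds.
\begin{enumerate}
\item The torus $\T^m$ with Lebesgue measure. Here the map and its inverse can be chosen entire.
\item The sphere $\mathbb S^m$ with any analytic volume. More generally, with any analytic volume,
\[
M_\psi=\{(x_1,x_2,y)\in\R^2\times\R^{m-1}: x_1^2+x_2^2=\psi(y)\},
\]
where $\psi$ is a real polynomial with regular value $0$ and $\{\psi>0\}$ is nonempty, bounded and connected.
\end{enumerate}
\end{theorem}

We do not obtain mixing in place of weak mixing. We also leave open whether Theorem~\ref{thm:C} holds on every analytic manifold with a circle action.

\section{Preliminaries}

Volumes are smooth positive densities of total mass one. We write $\T=\R/\Z$, and $R_t$ denotes translation by $t$ in the first coordinate $\theta$. The group $K$ is fixed throughout.

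\subsection{The derivative extension to frames}

Let $\mathcal FM$ be the bundle of linear isomorphisms $e:\R^m\to \mathrm T_xM$, and put $\hat f(e)=\dd f\circ e$. A $K$-structure is a measurable section of $\mathcal FM/K$, taken modulo null sets. With convergence in measure, the $K$-structures form a completely metrizable space $\mathcal S_K$. The measure $\nu_s$ depends weakly continuously on $s$ and on the volume. For a fixed volume, the total variation norm satisfies
\begin{equation}\label{eq:tv}
\|\nu_s-\nu_{s'}\|\le2\mu\{s\ne s'\}.
\end{equation}
The map $\hat f$ preserves $\nu_s$ if and only if $f$ preserves both $\mu$ and $s$. A structure is \emph{constant} in a chart if it is given there by a single coset $BK\subset\mathrm{GL}_m(\R)$.

\subsection{Smooth and analytic topologies}

The group $\Diff^\infty(M,\mu)$ carries a complete metric for the $C^\infty$ topology. Let $\Diff^\omega_\infty(\T^m)$ be the group of volume-preserving diffeomorphisms of $\T^m$ that are homotopic to the identity and extend to biholomorphisms of $\C^m/\Z^m$. Locally uniform convergence of the extensions and their inverses makes it completely metrizable.

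\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:chart}
In each of the following cases there is a diffeomorphism $\Psi$ from $U$ onto an open set of full measure in the interior of $M$ that carries Lebesgue measure to $\mu$.
\begin{enumerate}
\item $m\ge3$ and $U=\T^{m-1}\times(0,1)$.
\item $m=2$, $M$ contains a one-holed torus, and $U=\T^2\setminus\{0\}$.
\item $M$ has an effective circle action $S$ preserving $\mu$, and $U=\T\times(0,1)^{m-1}$. In this case we can arrange $\Psi\circ R_t=S_t\circ\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a connected complete Riemannian manifold without boundary, and let $P\subset Y$ be a compact submanifold of codimension zero. The cut locus of $P$ is a closed null set. The normal exponential map identifies its complement with $P\cup\{(x,t):x\in\partial P,\ 0<t<c(x)\}$, where $c:\partial P\to(0,\infty]$ is continuous. This complement is therefore diffeomorphic to the interior of $P$. By Greene and Shiohama \cite{GS}, two volume forms of equal finite mass on a connected oriented noncompact manifold differ by a diffeomorphism.

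For (1) and (2), let $Y$ be the interior of $M$, and let $P$ be a copy of $\T^{m-1}\times[0,1]$ or a one-holed torus. For (3), the interior points with trivial stabilizer form an open set of full measure, which is a principal bundle over a connected manifold $Y$. Let $P$ be a ball in $Y$ and trivialize the bundle over the resulting cell.
\end{proof}

For an open box $P\subset\R^m$, let $\mathcal G(P)$ be the group generated by time-one maps of divergence-free vector fields with compact support in $P$. The following maps are versions of those used in \cite{AK,GKa,Ku20}.

\begin{lemma}\label{lem:local}
Let $\varepsilon>0$.
\begin{enumerate}
\item If a matrix $\kappa$ is conjugate to an element of $\SO(m)$, then some $b\in\mathcal G(P)$ has $\dd b=\kappa$ outside a set of relative measure $\varepsilon$.
\item If $\sigma$ permutes the congruent boxes of a product grid in $P$ by translations, then some element of $\mathcal G(P)$ agrees with $\sigma$ on an open set of relative measure greater than $1-\varepsilon$.
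\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\kappa=\exp A$, where $A$ is skew for some scalar product. Fill most of $P$ with finitely many disjoint balls for this scalar product. On a ball with center $x_0$ use the field $\chi(|x-x_0|)A(x-x_0)$, with a cutoff $\chi$ equal to one on most of the ball.

(2) The measure-preserving maps that can be approximated in this sense are closed under composition. It thus suffices to exchange two boxes $Q_1,Q_2$ that are adjacent in some direction $x_i$. Choose $j\ne i$. Let $\iota_Q$ be the half-turn of a box $Q$ in the $(x_i,x_j)$-plane, extended by the identity. The exchange is $\iota_{Q_1}\iota_{Q_2}\iota_{Q_1\cup Q_2}$.

To approximate $\iota_Q$, assume $Q=(-1,1)^m$ and put $G=(x_i^{2N}+x_j^{2N})^{1/N}$ with $N$ large. This function is even and homogeneous of degree two. Its planar Hamiltonian flow therefore has constant period, and equals $-\id$ at half the period. Multiply its vector field by a cutoff that depends on $G$ and on the other coordinates, is supported in $Q\cap\{0<G<1\}$, and equals one on most of $Q$.
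\end{proof}

\begin{definition}
A diffeomorphism is \emph{$q$-exact} if it is a composition of time-one maps of vector fields $V$ with $\iota_V\mathrm{vol}=\dd\beta$. Here the \emph{potential} $\beta$ is a compactly supported $(m-2)$-form invariant under $R_{1/q}$.
\end{definition}

A $q$-exact map preserves volume and commutes with $R_{1/q}$. Its inverse is again $q$-exact.

\subsection{Outline of the proofs}

Without a circle action, we use time-one maps of flows that rotate rigidly on a large region, called the plateau, and stop outside a compact subset of the chart of Lemma~\ref{lem:chart}. The main new step is Proposition~\ref{prop:enlarge}. It enlarges the plateau to almost all of $M$ by an arbitrarily small perturbation, and it keeps most of the invariant frames. The difficulty is to give almost all new orbits exactly the same period, since a varying period would shear the frames.

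Section~\ref{sec:crit} expresses the desired properties through upper semicontinuous error functions $E_n$. Section~\ref{sec:constr} builds conjugation maps that make $E_n$ small on a plateau. Alternating these two steps proves Theorem~\ref{thm:A}. With a circle action, the second step alone gives Theorem~\ref{thm:B}. For Theorem~\ref{thm:C} we replace the conjugation maps by entire ones, as explained in Section~\ref{sec:an}.

\section{Approximation by conjugation schemes}

\subsection{Smooth AbC scheme without a circle action}\label{sec:smooth}

Let $U$ be as in case (1) or (2) of Lemma~\ref{lem:chart}, with last coordinate $y$. Write $\B_r$ for the disc of radius $r$ about $0$. For a real- or circle-valued function $H(\theta,y)$ on a surface, put $X_H=H_y\partial_\theta-H_\theta\partial_y$.

Fix a smooth function $\lambda$ with $\lambda=0$ on $[0,\frac12]$, $\lambda'>0$ on $(\frac12,\infty)$ and $\lambda(v)=v$ for $v\ge1$. We also require $\lambda(v)=\exp(-1/(v^2-\frac14))$ for $v$ slightly larger than $\frac12$. On $\R^2$ define $\Pi(x)=\lambda(|x|)x/|x|$, with $\Pi(0)=0$. For $0<r<\frac14$ we regard $\Pi^r(x)=r\Pi(x/r)$ as a map of $\T^2$. It collapses $\B_{r/2}$ to $0$ and is the identity outside $\B_r$. Slowing a map down near a point in order to transplant it to another surface is an idea of Katok \cite{Ka}.

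\begin{definition}
A \emph{model} is a vector field $X$ on $U$, together with a compact interval $J$ and a \emph{speed} $c>0$, of the following form.
\begin{itemize}
\item For $m\ge3$: $X=\rho(y)\partial_\theta$, where $0\le\rho\in C_c^\infty((0,1))$ and $\rho=c$ on $J$.
\item For $m=2$: $X=cX_{y\circ\Pi^r}$ and $J=[r,1-r]$.
\end{itemize}
The \emph{plateau} of the model is $\{y\in J\}$, and its \emph{defect} is $1-|J|$.
\end{definition}

A model is divergence-free, has compact support in $U$, and equals $c\partial_\theta$ on its plateau. Positive multiples of models are models.

The derivative of the flow of a model grows subexponentially. For $m\ge3$ the growth is linear. For $m=2$ we use that the exponential growth rate is the supremum of the top Lyapunov exponents of ergodic measures \cite{Sch}. At the zeros of $X$ we have $\dd X=0$. Any other ergodic measure has exponent zero along $X$ by recurrence, and then both exponents vanish because area is preserved.

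\begin{proposition}\label{prop:enlarge}
Let $X$ be a model of defect $\delta$, and let $\delta'>0$. There are models $X_j$ of defect less than $\delta'$ and volume-preserving diffeomorphisms $\Theta_j$ of $U$ such that
\begin{enumerate}
\item $(\Theta_j)_*X_j\to X$ in $C^\infty$, with supports in a fixed compact subset of $U$;
\item each $\dd\Theta_j$ is constant on a set of measure greater than $1-\delta-\delta'$.
\end{enumerate}
\end{proposition}

\subsubsection{Proof for $m\ge3$}

Let $\phi$ be the second coordinate, and let $A=\T\times(0,1)$ have coordinates $(\phi,y)$. The other $m-3$ torus coordinates play no role. For a function $F$ on $A$ put $\overline F(y)=\int F\,\dd\phi$.

\emph{Step 1.} We construct a compactly supported area-preserving diffeomorphism $h$ of $A$ and intervals $I\ni0$ and $J'$ with the following properties:
\begin{itemize}
\item $|J'|>1-\delta'$, and $\overline{\rho\circ h}$ is constant on $J'$;
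\item $|I||J'|>|J|-\delta'$, the map $h$ is affine on $I\times J'$, and $h(I\times J')\subset\T\times J$.
\end{itemize}

Take a compact interval $J_0\subset(0,1)$ containing $\supp\rho$, and a number $L>2$. Take a smooth sawtooth $u:\T\to\R$ such that $\{|u|\le L\}$ consists of two arcs $I_\pm$, each mapped affinely onto $[-L,L]$. If $F$ is supported in $[0,1]$, then
\begin{equation}\label{eq:saw}
\int_\T F(v+u(\phi))\,\dd\phi=\frac{|I_+|+|I_-|}{2L}\int_\R F\qquad\text{for }|v|\le L-1 .
\end{equation}
Put $L'=L+\max|u|$. Choose an increasing diffeomorphism $\gamma:\R\to(0,1)$ that is the identity on $J_0$ and whose derivative equals one small constant on $[-L',L']\setminus(0,1)$. Choose $\chi\in C_c^\infty(\R)$ equal to one on $[-L,L]$, with $|\chi'|\max|u|<1$. Then
\[
h_0(\phi,v)=\bigl(\phi,\gamma(v+\chi(v)u(\phi))\bigr)
\]
is a diffeomorphism $\T\times\R\to A$. Let $w$ be its Jacobian and put $a(v)=\int w\,\dd\phi$. For $|v|\le L-1$ we have $w=\gamma'(v+u(\phi))$. By \eqref{eq:saw}, both $a(v)$ and $\int(\rho\circ h_0)w\,\dd\phi$ are constant in that range.

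Fix $z_0\in J$. Choose a smooth $\phi_0:\R\to\T$ that vanishes for large $|v|$ and satisfies $\phi_0(v)\in I_+$ and $v+u(\phi_0(v))=z_0$ for $|v|\le L-1$. The diffeomorphism
\[
h_1(\phi,v)=\Bigl(\frac1{a(v)}\int_{\phi_0(v)}^\phi w(t,v)\,\dd t,\ \int_{-\infty}^v a\Bigr)
\]
from $\T\times\R$ to $A$ also has Jacobian $w$, and it agrees with $h_0$ for large $|v|$. Put $h=h_0\circ h_1^{-1}$, and let $J'$ be the interval corresponding to $|v|\le L-1$. Then $\overline{\rho\circ h}$ is constant on $J'$.

On the parallelogram $\{\phi\in I_+,\ |v|\le L-1,\ v+u(\phi)\in J\}$ we have $w=1$, and both $h_0$ and $h_1$ are affine. Its image under $h_1$ is a rectangle $I\times J'$ with $0\in I$. Finally,
\[
|I||J'|=(1-1/L)|I_+||J|,\qquad |J'|\ge(1-1/L)|I_+||J_0|.
\]
It suffices to take $L$ large and $|I_+|$, $|J_0|$ close to one.

\emph{Step 2.} Let $0\le\chi_1\in C_c^\infty((0,1))$ equal one near $J\cup J'$ and near the $y$-projection of $\supp h$. For $\eta>0$ put $\rho_\eta=\rho+\eta\chi_1$ and $\rho'_\eta=\overline{\rho_\eta\circ h}$. The function $\rho'_\eta$ is constant on $J'$ and positive where $\chi_1=1$. It equals $\rho_\eta\circ h$ off the projection of $\supp h$. Hence there is a smooth function $\Phi$ on $A$ with
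\[
\rho'_\eta\,(1+\partial_\phi\Phi)=\rho_\eta\circ h,\qquad\Phi(0,y)=0,
\]
and $\Phi$ is affine on $I\times J'$.

For $\ell\in\N$ put $\Theta'(\theta,\phi,y)=(\theta+\ell\Phi(\phi,y),h(\phi,y))$. Then
\[
\Theta'_*\bigl(\rho'_\eta(\partial_\theta+\ell^{-1}\partial_\phi)\bigr)=\rho_\eta\partial_\theta+\ell^{-1}h_*(\rho'_\eta\partial_\phi).
\]
The right side is supported in $\{y\in\supp\rho\cup\supp\chi_1\}$. It tends to $X$ if we let first $\ell\to\infty$ and then $\eta\to0$.

Let $\Theta$ be $\Theta'$ precomposed with the toral automorphism $(\theta,\phi)\mapsto(\ell\theta-\phi,\theta)$. The left side is the image under $\Theta$ of the model $\ell^{-1}\rho'_\eta\partial_\theta$, whose plateau interval is $J'$. Moreover $\dd\Theta$ is constant on a set of measure $|I||J'|$. \qed

\subsubsection{Proof for $m=2$}

We equalize the periods by a convolution that kills the resonant Fourier coefficients of the collapsed area.

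\begin{lemma}\label{lem:smooth}
There are diffeomorphisms $\Pi_t$ of $\R^2$, for $0<t\le1$, that fix $0$, equal the identity outside $\B_{1+t}$, and have the following properties.
\begin{enumerate}
\item $\Pi_t\to\Pi$ in $C^\infty$ as $t\to0$.
\item On a fixed neighborhood of $0$, the maps $t^{-1}\Pi_t$ converge in $C^\infty$ to a local diffeomorphism.
\item The Fourier transform of $(\Pi_t)_*\Leb-\Leb$, taken with kernel $e^{-2\pi i\xi\cdot x}$, vanishes whenever $t|\xi|$ is a positive integer.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mathfrak m:=\Pi_*\Leb=\frac\pi4\delta_0+\varrho\,\dd x$. The density $\varrho$ is radial, smooth and positive off $0$. It equals one outside $\B_1$ and equals $\frac12|x|^{-2}(\log|x|)^{-2}$ near $0$.

Project to the plane the uniform probability measure on the sphere of radius $\frac12$ in $\R^3$. Its Fourier transform is $\sin(\pi|\xi|)/(\pi|\xi|)$. Convolve it with a smooth radial probability density supported in $\B_{1/2}$, and call the result $\omega$. Then $\omega(0)>0$ and $\supp\omega\subset\B_1$.

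Put $\omega_t=t^{-2}\omega(\cdot/t)$ and $\mathfrak m_t=\mathfrak m*\omega_t=\varrho_t\,\dd x$. Define
\[
P_t(x)=x\sqrt{a_t(x)},\qquad a_t(x)=\int_0^12v\,\varrho_t(vx)\,\dd v=\frac{\mathfrak m_t(\B_{|x|})}{\pi|x|^2}.
\]
This is a diffeomorphism with Jacobian $\varrho_t$, equal to the identity outside $\B_{1+t}$. Its inverse $\Pi_t$ carries $\Leb$ to $\mathfrak m_t$, which proves (3). Also $t^2\varrho_t(t\,\cdot)\to\frac\pi4\omega$ in $C^\infty$ on compact sets. So $P_t(t\,\cdot)$ converges near $0$ to a local diffeomorphism, which proves (2).

For (1), let $R=|x|+t$ be small. With constants independent of $x$ and $t$,
\[
|D^k\varrho_t(x)|+|D^ka_t(x)|\le C_kR^{-2-k},\qquad a_t(x)\ge cR^{-2},\qquad\varrho_t(x)\ge cR^{-2}|\log R|^{-2}.
\]
For $|x|\le2t$, the upper bounds follow by differentiating $\omega_t$ and using the first formula for $a_t$. For $|x|\ge2t$, they follow by differentiating $\varrho$ and using the second formula. The lower bound on $a_t$ comes from $\varrho_t\ge\frac\pi4\omega_t$. The one on $\varrho_t$ holds because $\varrho$ is radially decreasing near $0$.

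Thus, at $z=0$, the map $z\mapsto P_t(x+Rz)$ has uniformly bounded derivatives of each order and Jacobian at least $c|\log R|^{-2}$. The formula for the derivatives of an inverse gives
\[
|D^k\Pi_t(P_t(x))|\le C_kR|\log R|^{N_k}\qquad(k\ge1),
\]
and the right side is bounded. Away from $0$, the maps $P_t$ converge smoothly to the inverse of $\Pi$. Hence $(\Pi_t)$ is bounded in every $C^k$ as $t\to0$. Being radially monotone, these maps converge pointwise to $\Pi$, and (1) follows.
\end{proof}

Now let $X=cX_{y\circ\Pi^r}$. For large $\ell\in\N$ put $\xi=(-1,\ell)$ and $t=1/(r|\xi|)$, and define
\[
H_\ell:\T^2\to\T,\qquad H_\ell(x)=\xi\cdot r\Pi_t(x/r).
\]
This is a submersion whose fibers are circles. By Lemma~\ref{lem:smooth}(3), $\int e^{2\pi ikH_\ell}\,\dd x=0$ for all integers $k\ne0$. So $H_\ell$ carries Lebesgue measure to Lebesgue measure. The density of this image measure at a point is the period of the corresponding orbit of $X_{H_\ell}$, so \emph{every orbit has period one}. By Lemma~\ref{lem:smooth}(1), $\frac c\ell X_{H_\ell}\to X$.

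The circle $\{y=\frac12\}$ meets each orbit once, transversally. Let $\tau_\ell\in\T$ be the time elapsed since crossing it. Then $\Xi_\ell=(\tau_\ell,H_\ell)$ is an area-preserving diffeomorphism of $\T^2$. On the annulus $r(1+t)\le y\le1-r(1+t)$ it is the affine map $(y-\frac12,\ell y-\theta)$.

It remains to stop the flow near $0$. By Lemma~\ref{lem:smooth}(2), $H_\ell$ converges near $0$ to a submersion. Let $\tau^0_\ell$ be the local time measured from a fixed short segment through $0$ transverse to the limit flow. The charts $\zeta_\ell=(\tau^0_\ell,H_\ell)$ fix $0$ and converge in $C^\infty$ to a chart on a fixed neighborhood of $0$. Fix $r'<\min(\delta',1)/8$ such that their images contain $\B_{2r'}$ for large $\ell$.

Near $0$, the difference $\tau_\ell-\tau_\ell^0$ is a function of $H_\ell$. We can therefore compose $\Xi_\ell$ with a shear $(\theta,y)\mapsto(\theta+v_\ell(y),y)$, supported in $|y|\le2r'$, so that the result equals $\zeta_\ell$ on $\zeta_\ell^{-1}(\B_{r'})$. Let $\Theta_\ell$ be the inverse of this composition. It fixes $0$, and $\dd\Theta_\ell$ is constant on a set of measure at least $1-2r(1+t)-4r'$.

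The model $X_\ell=\frac c\ell X_{y\circ\Pi^{r'}}$ has defect $2r'$, and
\[
(\Theta_\ell)_*X_\ell=\tfrac c\ell X_{H'_\ell},\qquad H'_\ell=H_\ell+(y\circ\Pi^{r'}-y)\circ\zeta_\ell .
\]
The last term, extended by zero, is bounded in every $C^k$. Hence $(\Theta_\ell)_*X_\ell\to X$. These fields vanish on $\zeta_\ell^{-1}(\B_{r'/2})$, which contains a fixed neighborhood of $0$. This completes the proof of Proposition~\ref{prop:enlarge}. \qed

\subsection{Analytic AbC scheme}\label{sec:an}

Let $\Lambda=\Z^m$ or $\Lambda=\Z\times\{0\}$, and put $Z=\C^m/\Lambda$. Let $\mathcal E_q$ be the group generated by the shears
\[
z\mapsto z+v\cos(2\pi\xi\cdot z+c),\qquad v,\xi\in\R^m,\ c\in\R,\quad\xi\cdot v=0,\quad\xi_1\in q\Z,\quad\xi\cdot\Lambda\subset\Z.
\]
Its elements are biholomorphisms of $Z$. They preserve $\dd z_1\wedge\dots\wedge\dd z_m$ and commute with $R_{1/q}$ and with complex conjugation. The next lemma follows the pattern of Anders\'en--Lempert theory \cite{AL} and of Berger's approximation theorem \cite{Be1}.

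\begin{lemma}\label{lem:shear}
Every $q$-exact diffeomorphism of $\R^m/\Lambda$ is a limit of elements $G_j\in\mathcal E_q$ in the $C^\infty$ topology on compact real sets.

Suppose in addition that $\Lambda=\Z\times\{0\}$, that $\psi$ is a real polynomial in $z_2,\dots,z_m$, and that $\psi>a$ on the supports of the potentials. Given a compact set $L\subset\{\re\psi<a\}\subset Z$, we can also require $G_j\to\id$ uniformly on a neighborhood of $L$.
\end{lemma}

\begin{proof}
It suffices to treat the time-one map of one field $V$. In coordinates, $V_i=\sum_j\partial_j\beta_{ij}$ for an antisymmetric matrix $\beta$ of $1/q$-periodic functions. Let $\mathcal T$ be the real algebra spanned by the waves $\cos(2\pi\xi\cdot z+c)$ with $\xi$ as above. Fourier series give an antisymmetric $\beta^1$ with entries in $\mathcal T$ that is $C^k$-close to $\beta$ on a prescribed compact real set.

For the second assertion, take a smooth $\chi$ on $\R$ that vanishes on $(-\infty,a]$ and equals one on $\psi(\supp\beta)$. Extend it by zero to
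\[
\Gamma=\{\re\zeta\le a,\ |\zeta|\le b\}\cup[a,b],
\]
with $b$ large. This compact set is star-shaped and has connected complement. Apply Mergelyan's theorem to $\chi^{(k)}$, integrate $k$ times from $a$, and symmetrize. We obtain real polynomials $u$ converging to $\chi$ on $\Gamma$ together with $k$ derivatives. Choosing $u$ after $\beta^1$, we make $u(\psi)\beta^1$ close to $\beta$ in $C^k$ on the real set and arbitrarily small on a fixed neighborhood of $L$. Since $z_i=\lim_{t\to0}t^{-1}\sin(tz_i)$ locally uniformly for $i\ge2$, we may replace $u(\psi)$ by an element of $\mathcal T$.

In both cases we have a potential with entries in $\mathcal T$. A single term $\mathsf b\cos(2\pi\xi\cdot z+c)$, with $\mathsf b$ antisymmetric, gives the field $-2\pi(\mathsf b\xi)\sin(2\pi\xi\cdot z+c)$. As $\xi\cdot\mathsf b\xi=0$, its flow consists of shears. The sum of these fields is close to $V$ on the real set, and small near $L$ in the second case. Its time-one map thus has the required properties. By the Lie--Trotter formula, that map is a limit of elements of $\mathcal E_q$, locally uniformly on its open domain in $Z$. Cauchy's estimates give convergence of the derivatives.
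\end{proof}

Now let $M=M_\psi$ and $\Lambda=\Z\times\{0\}$, and let $S_t$ rotate $(x_1,x_2)$ by the angle $2\pi t$. Choose neighborhoods $W'\Subset W$ of $M$, relatively compact in the nonsingular part of the complex hypersurface $x_1^2+x_2^2=\psi(y)$. We take them invariant under conjugation and with smooth boundary. On $W^+=\overline W\cap\{\re\psi>0\}$ define
\[
F_0(x_1,x_2,y)=(\theta,y)\in Z,\qquad e^{2\pi i\theta}=(x_1+ix_2)/\sqrt{\psi(y)}.
\]
This local biholomorphism identifies $M\cap W^+$ with $\T\times\{\psi>0\}$, and $S_t$ with $R_t$. The pullback of $\dd\theta\wedge\dd y$ is $\dd x_2\wedge\dd y/(2\pi x_1)$, which extends to a nonvanishing holomorphic form near $\overline W$. Let $\mu_0$ be the normalized volume it defines on $M$.

\begin{definition}
A \emph{stage} $(F,a,f,\alpha)$ consists of numbers $a>0$ and $\alpha\in\R$, and of smooth maps $F:W^+\to Z$ and $f:\overline{W'}\to W$ commuting with conjugation, such that
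\begin{enumerate}
\item $F$ is a local diffeomorphism, equals $F_0$ where $\re\psi\le a$, and maps $M\cap W^+$ diffeomorphically onto $\T\times\{\psi>0\}$;
\item $f=S_\alpha$ where $\re\psi\le a$, the map $f$ sends $\{\re\psi>a\}$ into $\{\re\psi>a\}$, and $F\circ f=R_\alpha\circ F$ on $\overline{W'}\cap W^+$.
\end{enumerate}
\end{definition}

Pull back by $F$ the complex structure of $Z$, the form $\dd\theta\wedge\dd y$ and the generator of $R_t$. By (1), the pullbacks $\mathcal J_F$, $\Omega_F$ and $V_F$ extend smoothly to $\overline W$ by the original objects. By (2), $f$ preserves $\mathcal J_F$ and $\Omega_F$. The map $H_F=F^{-1}\circ F_0$, extended by the identity, is a diffeomorphism of $M$. We have $f|_M=H_FS_\alpha H_F^{-1}$, and $\Omega_F$ defines the volume $(H_F)_*\mu_0$. The quadruple $(F_0,1,\id,0)$ is a stage.

\begin{proposition}\label{prop:stage}
Let $(F,a,f,\alpha)$ be a stage.
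\begin{enumerate}
\item For small $t$ there are stages $(F,a,f_t,\alpha+t)$ with $f_t\to f$ in $C^\infty$ as $t\to0$.
\item Suppose $\alpha=p/q$, and let $h$ be $q$-exact with potentials supported in $\T\times\{\psi>0\}\subset M$. Then there are stages $(F_j,a',f,\alpha)$ such that $\mathcal J_{F_j}\to\mathcal J_F$ and $\Omega_{F_j}\to\Omega_F$ in $C^\infty(\overline W)$, and $H_{F_j}\to H_F\circ h$ in $C^\infty(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $f_t$ be $f$ followed by the time-$t$ map of $V_F$. It is defined because $f(\overline{W'})$ is a compact subset of $W$. On $\{\re\psi\le a\}$ this flow is $S_t$, so it preserves that set and its complement.

(2) Choose $a'>0$ with $3a'<a$ and with $\psi>3a'$ on the supports of the potentials. Let $\Sigma=\overline W\cap\{a'\le\re\psi\le2a'\}$. Lemma~\ref{lem:shear} gives $G_j\in\mathcal E_q$ converging to $h^{-1}$ on compact real sets and to the identity near $F_0(\Sigma)$. Let $\chi$ be a smooth function equal to zero on $(-\infty,a']$ and to one on $[2a',\infty)$. Put
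\[
F_j=F+\chi(\re\psi)\cdot(G_j-\id)\circ F .
\]
Off $\Sigma$, this map is $F$ or $G_j\circ F$, so there it induces the same complex structure and volume form as $F$. On $\Sigma$ it converges to $F$ in $C^\infty$. Thus $F_j$ is a local diffeomorphism for large $j$, and the structures converge as claimed.

On the real part, $F_j\circ F^{-1}$ is the identity where $\psi\le a'$ and converges to $h^{-1}$. It is therefore a diffeomorphism for large $j$, and $H_{F_j}\to H_F\circ h$. Finally, $\chi(\re\psi)$ is $f$-invariant and $G_j-\id$ is $R_\alpha$-invariant. Hence $F_j\circ f=R_\alpha\circ F_j$. The remaining conditions are inherited from the given stage.
\end{proof}

\section{Criterion for weak mixing of the derivative extension}\label{sec:crit}

Fix a sequence $(\varphi_i)$ dense in the unit ball of $C_c(\mathcal FM,\R)$ for the supremum norm. For a diffeomorphism $f$ and a probability measure $\nu$ on $\mathcal FM$, put
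\begin{align*}
\Cor_n(f,\nu)&=\max_{i,j\le n}\Bigl|\int(\varphi_i\circ\hat f)\,\varphi_j\,\dd\nu-\int\varphi_i\,\dd\nu\int\varphi_j\,\dd\nu\Bigr|,\\
E_n(f,\nu)&=\max_{i\le n}\Bigl|\int(\varphi_i\circ\hat f-\varphi_i)\,\dd\nu\Bigr|+\inf_{k\ge1}\Cor_n(f^k,\nu)+\inf_{k\ge1}\frac1k\log^+\|\dd f^k\|_\infty .
\end{align*}
Give $f$ the $C^1$ topology and $\nu$ the weak topology. Then $\Cor_n$ is continuous and $E_n$ is upper semicontinuous. Moreover, uniformly in $f$,
\begin{equation}\label{eq:lip}
|\Cor_n(f,\nu)-\Cor_n(f,\nu')|\le3\|\nu-\nu'\|,\qquad|E_n(f,\nu)-E_n(f,\nu')|\le5\|\nu-\nu'\|.
\end{equation}

\begin{proposition}\label{prop:crit}
If $E_n(f,\nu_s)\to0$, then $f$ is $K$-weakly mixing and has zero topological entropy.
\end{proposition}

\begin{proof}
The sequence $E_n(f,\nu_s)$ is nondecreasing, so all its terms vanish. The first summand shows that $\hat f$ preserves $\nu_s$. The topological entropy is at most $m$ times the third summand, so it is zero.

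Choose $k_n$ with $\Cor_n(f^{k_n},\nu_s)\to0$. By density, $\langle u\circ\hat f^{k_n},u\rangle\to0$ for every $u\in L^2(\nu_s)$ of mean zero. If $u$ is an eigenfunction, the absolute value of this product is $\|u\|^2$. Hence every eigenfunction is constant.
\end{proof}

\section{Explicit constructions}\label{sec:constr}

A \emph{cylinder adapted to $s$} is an embedding $\Psi:\T\times\overline D\to M$, where $D\subset\R^{m-1}$ is an open box, such that $\Psi^*\mu$ is Lebesgue measure and $s$ is constant in the chart $\Psi$. Its \emph{defect} is the measure of the complement of its image. We identify a compactly supported diffeomorphism of $\T\times D$ with the diffeomorphism of $M$ obtained by conjugating with $\Psi$ and extending by the identity.

\begin{proposition}\label{prop:mix}
Let $\Psi$ be a cylinder adapted to $s$, of defect $\delta$. Let $n\in\N$ and $\varepsilon>0$. For all large $q$ there is a $q$-exact diffeomorphism $h_q$, with potentials supported in $\T\times D$, such that the following hold with $s_q=(h_q)_*s$.
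\begin{enumerate}
\item $\|h_q^{\pm1}\|_{C^k}\le C_kq^{N_k}$, with $C_k$ and $N_k$ independent of $q$.
\item $\mu\{s_q\ne s\}<\varepsilon$.
\item If $t$ is sufficiently close to $\frac1{2q}$ and $T\in\Diff^\infty(M,\mu)$ satisfies $T\circ\Psi=\Psi\circ R_t$, then
\[
\Cor_n(h_qTh_q^{-1},\nu_{s_q})<\varepsilon+6\delta .
\]
\end{enumerate}
\end{proposition}

We prove this in the next three subsections. As in \cite{FS,BKK}, the two halves of each fundamental domain of $R_{1/q}$ are treated differently.

In the chart, write $s=BK$ and $K'=BKB^{-1}$. We identify the frame $kB$ at $(\theta,y)$ with $(\theta,y,k)\in\T\times D\times K'$, and let $\nu_0$ be the product probability measure on this space. The derivative of a map acts on $k$ by left multiplication.

\subsection{The partitions}

Let $N\in\N$. Cut $D$ into $N^{m-1}$ congruent boxes $D_u$ by dividing each side into $N$ parts. Slice every $D_u$ along the first axis into congruent boxes $D_{u,v,c,c',l}$. Here $v$ has the same range as $u$, and $c,c',l\in\{1,\dots,N\}$. Let $(\kappa_l)_{l\ge1}$ be an equidistributed sequence in $K'$.

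Let $\sigma$ translate $D_{u,v,c,c',l}$ onto $D_{v,u,c',c,l}$. On $D_{u,v,c,c',l}$ put $\tau_0=c/N$ and $\kappa=\kappa_l$. Define
\[
A_0(\theta,y,k)=(\theta+\tau_0(y),y,k),\qquad A_1(\theta,y,k)=(\theta+\tau_0(\sigma y),\sigma y,\kappa(y)k).
\]
For a point $p$ distributed according to $\nu_0$, the variables $u,v,c,c',l,\theta,k$ are independent and uniform. The components of $A_0p$ are $\theta+c/N$, a point of $D_u$, and $k$. Those of $A_1p$ are $\theta+c'/N$, a point of $D_v$, and $\kappa_lk$. The law of $(A_0p,A_1p)$ therefore tends weakly to $\nu_0\times\nu_0$ as $N\to\infty$. Fix $N$ such that
\begin{equation}\label{eq:indep}
\Bigl|\int(\varphi_i\circ A_1)(\varphi_j\circ A_0)\,\dd\nu_0-\int\varphi_i\,\dd\nu_0\int\varphi_j\,\dd\nu_0\Bigr|<\frac\varepsilon4\qquad(i,j\le n).
\end{equation}

\subsection{The conjugation maps}

Put $\varepsilon_1=\varepsilon/100$. Let $Y_0$ be the part of $\T\times D$ where $q\theta\bmod1$ lies in $(0,\frac12)$, and let $Y_1$ be the part where it lies in $(\frac12,1)$. The maps $b_q$ and $\pi_q$ below are the identity on $Y_0$ and commute with $R_{1/q}$.

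\emph{The map $b_q$.} For each small box $Q=D_{u,v,c,c',l}$, apply Lemma~\ref{lem:local}(1) to $(0,\frac12)\times Q$, the matrix $\kappa_l$ and the error $\varepsilon_1$. Tile $(\frac1{2q},\frac1q)\times Q$ by $q^{m-1}$ copies of $(0,\frac12)\times Q$ scaled by $1/q$. On each tile let $b_q$ be the scaled copy of the map just obtained. Then $b_q$ moves points by $O(1/q)$, keeps $y$ in its small box, and has derivative $\kappa(y)$ on all but a proportion $\varepsilon_1$ of $Y_1$.

\emph{The map $\pi_q$.} Apply Lemma~\ref{lem:local}(2) to $\id\times\sigma$ on $(\frac12,1)\times D$ with error $\varepsilon_1$, and conjugate by $\theta\mapsto q\theta$. The resulting map $\pi_q$ equals $\id\times\sigma$ on an open set filling all but a proportion $\varepsilon_1$ of $Y_1$. Its derivative is the identity there.

\emph{The map $g$.} Choose $\tau\in C_c^\infty(D)$ with integral zero and equal to $\tau_0$ on an open set of relative measure greater than $1-\varepsilon_1$. Put $g(\theta,y)=(\theta+\tau(y),y)$.

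Define $h_q=g\circ\pi_q\circ b_q$. Only the scaling depends on $q$, so property (1) holds. A compactly supported closed $(m-1)$-form on an open $m$-box has a compactly supported primitive. Hence $b_q$ and $\pi_q$ are $q$-exact. So is $g$, because $\tau$ has integral zero.

\subsection{Distribution of frames}

Outside a subset of $\T\times D$ of relative measure $3\varepsilon_1$, we have $\dd h_q\in K'$, and $\hat h_q$ is within $O(1/q)$ of $A_0$ over $Y_0$ and of $A_1$ over $Y_1$. This gives property (2), and also $\|(\hat h_q)_*\nu_0-\nu_0\|\le6\varepsilon_1$.

The rotation $R_{1/2q}$ exchanges $Y_0$ and $Y_1$ and moves points by $1/(2q)$. By uniform continuity, the integral
\[
\int(\varphi_i\circ\hat h_q\circ\hat R_{1/2q})(\varphi_j\circ\hat h_q)\,\dd\nu_0
\]
differs by at most $12\varepsilon_1+o(1)$, as $q\to\infty$, from
\[
\int_{Y_0\times K'}(\varphi_i\circ A_1)(\varphi_j\circ A_0)\,\dd\nu_0+\int_{Y_1\times K'}(\varphi_i\circ A_0)(\varphi_j\circ A_1)\,\dd\nu_0 .
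\]
The indicators of $Y_0$ and $Y_1$ tend weakly to $\frac12$. By \eqref{eq:indep} we obtain, for large $q$,
\[
\Cor_n\bigl(h_qR_{1/2q}h_q^{-1},(\hat h_q)_*\nu_0\bigr)\le\frac\varepsilon4+24\varepsilon_1+o(1)<\varepsilon .
\]
The strict inequality persists for $R_t$ with $t$ near $\frac1{2q}$. Since $\|\nu_{s_q}-(\hat h_q)_*\nu_0\|\le2\delta$, property (3) follows from \eqref{eq:lip}. This proves Proposition~\ref{prop:mix}. \qed

\medskip
Suppose now that $S$ is an effective circle action preserving a volume $\mu_0$. Let $s_0$ be a structure that is constant in the chart of Lemma~\ref{lem:chart}(3). It is $S$-invariant and smooth on an open set of full measure. In particular $H_*s_0\in\mathcal S_K$ depends continuously on $H$ in the $C^1$ topology. Let $\nu_{s_0}$ be formed with $\mu_0$.

\begin{corollary}\label{cor:step}
Let $H\in\Diff^\infty(M)$, $n\in\N$ and $\varepsilon>0$. For all large $q$ there is a $q$-exact map $h_q$, with potentials supported in that chart, such that $\|h_q^{\pm1}\|_{C^k}\le C_kq^{N_k}$ and $\mu_0\{(h_q)_*s_0\ne s_0\}<\varepsilon$. Moreover, for all $H'$ in a $C^1$-neighborhood of $H\circ h_q$ and all irrational $\alpha$,
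\[
E_n\bigl(H'S_\alpha H'^{-1},\hat H'_*\nu_{s_0}\bigr)<\varepsilon .
\]
\end{corollary}

\begin{proof}
Restrict the chart to a cylinder of defect less than $\varepsilon/12$ and compose it with $H$. Apply Proposition~\ref{prop:mix} with the volume $H_*\mu_0$, the structure $H_*s_0$ and the error $\varepsilon/2$. This gives $\Cor_n(H'S_tH'^{-1},\hat H'_*\nu_{s_0})<\varepsilon$ for $H'=H\circ h_q$ and $t=\frac1{2q}$. The inequality is open in $(H',t)$, and the multiples of $\alpha$ are dense in $\T$. The first and third summands of $E_n$ vanish.
\end{proof}

\section{Convergence and proofs of the theorems}

\subsection{The smooth category}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Dividing by the kernel of the action replaces $\alpha$ by an integer multiple, which is again Liouville. So we may assume that $S$ is effective. Let $\mathcal P$ be the closure in $\Diff^\infty(M,\mu)\times\mathcal S_K$ of the pairs $(HS_\alpha H^{-1},H_*s_0)$ with $H\in\Diff^\infty(M,\mu)$. The sets $\mathcal O_n=\{(f,s)\in\mathcal P:E_n(f,\nu_s)<1/n\}$ are open.

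Given $H$, apply Corollary~\ref{cor:step} with $\varepsilon<1/n$ and put $H_q=H\circ h_q$. The pair defined by $H_q$ lies in $\mathcal O_n$, and its structure differs from $H_*s_0$ on a set of measure less than $\varepsilon$. For every integer $p$ we have $H_qS_{p/q}H_q^{-1}=HS_{p/q}H^{-1}$. The chain rule and the polynomial bounds give
\[
d_{C^k}\bigl(H_qS_\alpha H_q^{-1},HS_\alpha H^{-1}\bigr)\le C'_kq^{N'_k}|\alpha-p/q| .
\]
Since $\alpha$ is Liouville, the right side is arbitrarily small for suitable $p/q$ with $q$ large. Thus $\mathcal O_n$ is dense in $\mathcal P$.

By Baire's theorem $\bigcap_n\mathcal O_n$ is dense in $\mathcal P$. Its projection is dense in $\mathcal A_\alpha(M)$, and Proposition~\ref{prop:crit} applies to each of its elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose first that $M$ admits a nontrivial circle action. Averaging gives an invariant volume, which is diffeomorphic to $\mu$ by Moser's theorem (see \cite{BMPR} for densities and boundaries). Theorem~\ref{thm:B} then applies. The sphere, the projective plane and the Klein bottle admit circle actions, and all other closed surfaces contain a one-holed torus. We may therefore assume that case (1) or (2) of Lemma~\ref{lem:chart} holds.

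Consider triples $(\Psi,X,B)$ consisting of a chart as in that lemma, a model and an invertible matrix. A triple defines the structure $s=\Psi_*(BK)$. It also defines the time-one map $f\in\Diff^\infty(M,\mu)$ of the field $\Psi_*X$, extended by zero.

\emph{Claim.} Let a triple have defect $\delta$, and let $n\in\N$ and $\delta'>0$. There is a triple of defect less than $\delta'$ whose map $f'$ is arbitrarily close to $f$ in $C^\infty$ and whose structure $s'$ satisfies
\[
\mu\{s'\ne s\}<\delta+2\delta',\qquad E_n(f',\nu_{s'})<9\delta' .
\]

To prove the claim, take $\Theta=\Theta_j$ and $X'=X_j$ from Proposition~\ref{prop:enlarge} with $j$ large. Let $B_0$ be the constant value of $\dd\Theta$ given there. Passing to $(\Psi\Theta,X',B_0^{-1}B)$ changes the map arbitrarily little, and changes the structure on a set of measure less than $\delta+\delta'$.

The new plateau contains an adapted cylinder of defect less than $\delta'$. Apply Proposition~\ref{prop:mix} to it with $\varepsilon=\delta'$. Multiply $X'$ by a factor close to one so that its speed is $p/q$, with $q$ large enough for that proposition. Then $h_q$ commutes with the time-one map. Replacing the chart by $\Psi\Theta h_q$ therefore leaves the map unchanged, and changes the structure on a set of measure less than $\delta'$.

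Finally, multiply $X'$ by a factor still closer to one so that its speed is irrational. This gives $f'$ and $s'$. The part of $\nu_{s'}$ over the cylinder is invariant, so the first summand of $E_n$ is at most $2\delta'$. Some power of $f'$ is covered by Proposition~\ref{prop:mix}(3), so the second is less than $7\delta'$. The third is zero by Section~\ref{sec:smooth}. This proves the claim.

Apply the claim repeatedly with $\delta'=2^{-n}$. We obtain pairs $(f_n,s_n)$ with
\[
E_n(f_n,\nu_{s_n})<9\cdot2^{-n},\qquad\mu\{s_{n+1}\ne s_n\}<2^{1-n}.
\]
By upper semicontinuity, we can make the successive perturbations so small that $f_n$ converges to some $f\in\Diff^\infty(M,\mu)$ with $E_n(f,\nu_{s_n})<9\cdot2^{-n}$ for all $n$. By the Borel--Cantelli lemma, $s_n$ stabilizes almost everywhere to a structure $s$, and $\mu\{s\ne s_n\}\le2^{2-n}$. Now \eqref{eq:tv} and \eqref{eq:lip} give $E_n(f,\nu_s)<49\cdot2^{-n}$. Proposition~\ref{prop:crit} finishes the proof.
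\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We use \cite[Corollary J]{LT}. Let $g$ be an orientation-preserving homeomorphism of $\mathbb S^2$ without a topological horseshoe, for instance one of zero entropy. If a transitive set of $g$ contains two distinct periodic orbits, then $g$ is an irrational pseudo-rotation. In particular it has exactly two periodic points.

Suppose a diffeomorphism as in the statement exists, and collapse each boundary circle to a point. We obtain a homeomorphism of zero entropy, all of whose powers are ergodic for a measure of full support.

On the sphere, some power preserves orientation and fixes at least three points. The whole sphere is a transitive set for it, a contradiction.

On the projective plane, lift to $\mathbb S^2$ and take a power that preserves orientation and fixes the preimages of the collapsed circles. There are at least four of these points, and the entropy is still zero. The lifted measure has at most two ergodic components, whose supports are transitive sets covering $\mathbb S^2$. One of them contains two of the fixed points, which is again a contradiction.
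\end{proof}

\subsection{The analytic category}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) Let $\mathcal P$ be the closure in $\Diff^\omega_\infty(\T^m)\times\mathcal S_K$ of the pairs $(HR_tH^{-1},H_*s_0)$, where $H\in\Diff_\infty^\omega(\T^m)$ and $t\in\T$. Given $H$, $t$, $n$ and $\varepsilon<1/n$, choose $p/q$ close to $t$, with $q$ large enough for Corollary~\ref{cor:step}. By Lemma~\ref{lem:shear}, choose $G\in\mathcal E_q$ sufficiently $C^1$-close to $h_q$ on $\T^m$, and put $H'=H\circ G$.

Then $H'R_{p/q}H'^{-1}=HR_{p/q}H^{-1}$, and $H'_*s_0$ is close to $H_*s_0$. For irrational $\alpha$ close enough to $p/q$, the pair $(H'R_\alpha H'^{-1},H'_*s_0)$ is close to the given pair and satisfies $E_n<1/n$. So the open sets $\{E_n<1/n\}$ are dense in $\mathcal P$. Baire's theorem and Proposition~\ref{prop:crit} give the result.

(2) To a stage associate the data
\[
\mathcal J_F,\qquad\Omega_F,\qquad f,\qquad s_F=(H_F)_*s_0,\qquad\nu_F=(\hat H_F)_*\nu_{s_0}.
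\]
For any $n$ we can achieve $E_n(f|_M,\nu_F)<1/n$ by an arbitrarily small change of these data, in $C^\infty$ for the first three and in measure for $s_F$.

Indeed, apply Corollary~\ref{cor:step} to $H_F$ with a small $\varepsilon$. By Proposition~\ref{prop:stage}(1), move $\alpha$ to a nearby rational $p/q$ with $q$ large. By Proposition~\ref{prop:stage}(2), replace $F$ by $F_j$, with $H_{F_j}$ in the neighborhood of $H_F\circ h_q$ given by the corollary. Then use Proposition~\ref{prop:stage}(1) once more to make $\alpha$ irrational.

Do this for $n=1,2,\dots$, with changes that decrease fast enough. The data converge to $\mathcal J$, $\Omega$, $f$ and $s$. We can ensure that $f(\overline{W'})\subset W$, that $f|_M$ is a diffeomorphism, and that $\Omega$ defines a volume $\mu_\infty$ on $M$. By upper semicontinuity we can also ensure $E_n(f|_M,\nu_s)<1/n$ for all $n$, where $\nu_s$ is formed with $\mu_\infty$. So $f|_M$ is $K$-weakly mixing and has zero topological entropy.

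The tensor $\mathcal J$ is a $C^\infty$ limit of complex structures, so its Nijenhuis tensor vanishes. By the Newlander--Nirenberg theorem \cite{NN} it is a complex structure. For this structure $f$ is holomorphic, and so is $\Omega$, being closed and of type $(m,0)$. Conjugation is an antiholomorphic involution with fixed set $M$. Hence $M$ acquires a real-analytic structure, compatible with its smooth structure, in which $f|_M$ and $\mu_\infty$ are analytic.

It follows from the Morrey--Grauert embedding theorem \cite{Gr} that diffeomorphic closed analytic manifolds are analytically diffeomorphic. We may therefore transport $f|_M$ and $\mu_\infty$ to the standard analytic structure of $M_\psi$. Any two analytic volumes there differ by an analytic diffeomorphism. This is Moser's argument \cite{Mo}, with the primitive obtained from the Laplace equation of an analytic metric; the solution is analytic by elliptic regularity. Conjugating once more gives the prescribed volume. The sphere is the case $\psi(y)=1-|y|^2$.
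\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} E.~Anders\'en and L.~Lempert, On the group of holomorphic automorphisms of $\C^n$, \emph{Invent. Math.} 110 (1992).
\bibitem{An} D.~V.~Anosov, Existence of smooth ergodic flows on smooth manifolds, \emph{Math. USSR-Izv.} 8 (1974), 525--552.
\bibitem{AK} D.~V.~Anosov and A.~B.~Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, \emph{Trudy Moskov. Mat. Obshch.} 23 (1970), 3--36.
\bibitem{BKK} S.~Banerjee, D.~Khurana and P.~Kunde, Weak mixing behavior for the projectivized derivative extension, arXiv:2412.21041.
\bibitem{Be1} P.~Berger, Analytic pseudo-rotations, preprint (2022).
\bibitem{Be2} P.~Berger, Analytic pseudo-rotations II: a principle for spheres, disks and annuli, preprint (2024).
\bibitem{BMPR} M.~Bruveris, P.~Michor, A.~Parusi\'nski and A.~Rainer, Moser's theorem on manifolds with corners, \emph{Proc. Amer. Math. Soc.} 146 (2018).
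\bibitem{De} Y.~Delaporte, Analytic symplectomorphisms displaying minimal ergodicity on the sphere, cylinder and disk, arXiv:2603.06053.
\bibitem{Fa} G.~Farr\'e, Analytic weakly mixing diffeomorphisms on odd dimensional spheres, \emph{Discrete Contin. Dyn. Syst.} 43 (2023).
\bibitem{FK} B.~Fayad and A.~Katok, Analytic uniquely ergodic volume preserving maps on odd spheres, \emph{Comment. Math. Helv.} 89 (2014).
\bibitem{FS} B.~Fayad and M.~Saprykina, Weak mixing disc and annulus diffeomorphisms with arbitrary Liouville rotation number on the boundary, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 38 (2005).
\bibitem{Gr} H.~Grauert, On Levi's problem and the imbedding of real-analytic manifolds, \emph{Ann. of Math.} 68 (1958).
\bibitem{GS} R.~Greene and K.~Shiohama, Diffeomorphisms and volume-preserving embeddings of noncompact manifolds, \emph{Trans. Amer. Math. Soc.} 255 (1979).
\bibitem{GKa} R.~Gunesch and A.~Katok, Construction of weakly mixing diffeomorphisms preserving measurable Riemannian metric and smooth measure, \emph{Discrete Contin. Dyn. Syst.} 6 (2000).
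\bibitem{GKu} R.~Gunesch and P.~Kunde, Weakly mixing diffeomorphisms preserving a measurable Riemannian metric are dense in $\mathcal A_\alpha(M)$ for arbitrary Liouvillean number $\alpha$, arXiv:1512.00075.
\bibitem{Ka} A.~Katok, Bernoulli diffeomorphisms on surfaces, \emph{Ann. of Math.} 110 (1979).
\bibitem{Ku17} P.~Kunde, Real-analytic weak mixing diffeomorphisms preserving a measurable Riemannian metric, \emph{Ergodic Theory Dynam. Systems} 37 (2017).
\bibitem{Ku20} P.~Kunde, construction of smooth diffeomorphisms with ergodic projectivized derivative extension (2020), as described in the introduction of \cite{BKK}.
\bibitem{LT} P.~Le Calvez and F.~Tal, Topological horseshoes for surface homeomorphisms, \emph{Duke Math. J.} 171 (2022); arXiv:1803.04557.
\bibitem{Mo} J.~Moser, On the volume elements on a manifold, \emph{Trans. Amer. Math. Soc.} 120 (1965).
\bibitem{NN} A.~Newlander and L.~Nirenberg, Complex analytic coordinates in almost complex manifolds, \emph{Ann. of Math.} 65 (1957).
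\bibitem{Sch} S.~Schreiber, On growth rates of subadditive functions for semiflows, \emph{J. Differential Equations} 148 (1998).
\end{thebibliography}

\end{document}
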